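\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\setof}[2]{\{ #1 \mid #2 \}}
\newcommand{\seqof}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\bv}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimal predictors for nontransitive visibility]{Minimal predictors for nontransitive visibility and large cardinals}
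\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05, Secondary 03E35, 03E55}
\keywords{Hat problems, minimal predictors, free sets, strongly compact cardinals, random reals}

\begin{abstract}
Hardin and Taylor proved that a transitive visibility graph has a minimal predictor if and only if it contains an infinite chain. For countably many agents and infinitely many colors, we show that the same characterization without transitivity is consistent relative to a strongly compact cardinal, and that it fails unless \( \Ll \) has an \( \omega \)-Erd\H{o}s cardinal. For finitely many colors we show in \( \ZFC \) that every additional color makes a difference.
\end{abstract}

\maketitle

\section{Introduction}

In a hat problem each agent wears a colored hat, sees the hats of some other agents, and must guess the color of its own. The relation ``\( a \) sees \( b \)'' is the \emph{visibility graph}, and a collective strategy that always produces at least one correct guess is a \emph{minimal predictor}. In 2010 Hardin and Taylor~\cite{HT10} proved that, for a \emph{transitive} visibility graph \( V \) and any number \( \nu \geq 2 \) of colors,
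\begin{equation}\label{eq:HT}
V \text{ has a minimal predictor for } \nu \text{ colors} \iff V \text{ contains an infinite chain.}
\end{equation}
Here a chain is a sequence of agents each of whom sees all the later ones.

In the nontransitive case they analyzed one graph in depth, the parity relation on \( \omega \), in which \( n \) sees the larger numbers of the opposite parity. It contains no infinite chain. Yet it has a minimal predictor for two colors, while it has none for \( \aleph_2 \) colors, and the case of \( \aleph_0 \) colors is independent of \( \ZFC \). (The monograph~\cite{HT13} surveys these and related results.)

This leaves open the general nontransitive problem, already for \emph{one-way} graphs, that is, graphs on \( \omega \) in which every agent sees only larger ones. Does~\eqref{eq:HT} hold for all such graphs once there are enough colors? And at which numbers of colors can minimal predictors cease to exist? For instance, can a graph have one for two colors but not for three?

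In this paper we answer the first question for all countable graphs, by showing that it is independent of \( \ZFC \), relative to large cardinals. As for the second, the least number of colors with no minimal predictor can be any of \( 2 , 3 , 4 , \dots , \aleph_0 \), and consistently it can be nothing else.

Section~\ref{sec:prelim} collects the definitions, the classical theorems we use, and a decomposition of the graphs without infinite chains. In Section~\ref{sec:constructions} we construct predictors. We realize all the values just listed (Theorem~\ref{th:finite}), and we exhibit a one-way graph with no infinite chain that has a minimal predictor for \emph{every} set of colors, unless \( \Ll \) has an \( \omega \)-Erd\H{o}s cardinal (Theorem~\ref{th:lower}). Section~\ref{sec:main} contains the main result (Theorem~\ref{th:main}): after adding strongly compact many random reals, \eqref{eq:HT} holds for all countable graphs and all infinite \( \nu \). We do not determine the exact consistency strength of this statement; this and other questions are discussed in Section~\ref{sec:questions}.

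The closest earlier work besides~\cite{HT10} is that of Lietz and Winkel~\cite{LW24}. They relate free sets and \( \omega \)-Erd\H{o}s cardinals to a different kind of hat game, in which the agents choose which hats to inspect.

\subsection*{Notation}
We work in \( \ZFC \) and follow~\cite{Jec03}. The set of functions from \( A \) to \( K \) is \( K^A \). Countable means finite or countably infinite, and all filters are proper.

\section{Preliminaries}\label{sec:prelim}

\subsection{Predictors}
From now on a \emph{graph} is an irreflexive binary relation \( V \) on a countable set \( A \) of agents, and \( V ( a ) \) is the set of agents seen by \( a \). The graph induced on \( B \subseteq A \) is \( V \res B \). A graph is \emph{one-way} if \( A = \omega \) and \( m > n \) whenever \( m \in V ( n ) \).

\begin{definition}
Let \( V \) be a graph on \( A \), and let \( K \) be a nonempty set of colors. A \emph{predictor} is a family of functions \( g_a \colon K^{ V ( a ) } \to K \), for \( a \in A \). It is \emph{minimal} if
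\[
\forall x \in K^A \, \exists a \in A \, \bigl ( x ( a ) = g_a ( x \res V ( a ) ) \bigr ) .
\]
A \emph{\( \sigma \)-predictor} is a family of functions \( G_a \) on \( K^{ V ( a ) } \) whose values are nonempty countable subsets of \( K \). It is \emph{minimal} if for every \( x \in K^A \) there is \( a \) with \( x ( a ) \in G_a ( x \res V ( a ) ) \).
\end{definition}

A minimal predictor for \( K \) yields one for every nonempty subset of \( K \). We define the \emph{threshold} \( \tau ( V ) \) to be the least nonzero cardinal \( \nu \) such that \( V \) has no minimal predictor for \( \nu \) colors, and we write \( \tau ( V ) = \infty \) if there is no such cardinal.

An \emph{embedding} of \( V \) into \( W \) is an injection \( f \) such that \( b \in V ( a ) \) implies \( f ( b ) \in W ( f ( a ) ) \). If there is one, then \( \tau ( V ) \leq \tau ( W ) \), since \( f ( a ) \) can imitate \( a \).

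A \emph{chain} is a finite or infinite sequence \( a_0 , a_1 , \dots \) such that \( a_j \in V ( a_i ) \) whenever \( i < j \). The next fact is due to Gabay and O'Connor (see~\cite{HT08}). We recall the proof because its idea will be used again.

\begin{lemma}\label{lem:chain}
If \( V \) contains an infinite chain, then \( \tau ( V ) = \infty \).
\end{lemma}

\begin{proof}
Choose a representative for each class of \( K^\omega \) modulo finite differences. Given a coloring \( x \), the agent \( a_i \) of the chain knows the class of \( \seqof{ x ( a_j ) }{ j \in \omega } \), and guesses the \( i \)-th entry of its representative. All but finitely many of these guesses are correct.
\end{proof}

So~\eqref{eq:HT} holds for all graphs and \( \nu \) colors exactly when
\begin{equation}\tag{\( \star_\nu \)}
\text{every graph } V \text{ with no infinite chain has } \tau ( V ) \leq \nu .
\end{equation}
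This statement gets weaker as \( \nu \) increases.

\subsection{Coverings and free sets}
Let \( C_r \) be the graph with \( r \) agents, all seeing one another. A minimal \( \sigma \)-predictor for \( C_r \) amounts to a covering of \( K^r \) by \( r \) sets, the \( i \)-th of which has countable intersection with each line in the \( i \)-th direction. In this language the classical theorem on such coverings reads as follows.

\begin{theorem}[Kuratowski, Sierpi\'{n}ski~\cite{Kur51,Sie51}]\label{th:KS}
For \( r \geq 1 \), the graph \( C_r \) has a minimal \( \sigma \)-predictor for \( \nu \) colors if and only if \( \nu \leq \aleph_{ r - 1 } \).
\end{theorem}

By an \emph{algebra} we mean a set with countably many finitary operations, possibly nullary. A subset \( X \) of an algebra is \emph{free} if no \( x \in X \) lies in the subalgebra generated by \( X \setminus \{ x \} \). Let \( \Fr ( \lambda ) \) state that every algebra of size \( \lambda \) has an infinite free subset. Recall that an \( \omega \)-Erd\H{o}s cardinal exists if and only if \( \lambda \to ( \omega )^{ < \omega }_2 \) for some \( \lambda \). The least such \( \lambda \) is inaccessible.

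\begin{theorem}[{see~\cite{Dev73,DP73}}]\label{th:Devlin}
If \( \lambda \to ( \omega )^{ < \omega }_2 \), then \( \Fr ( \lambda ) \). If \( \Fr ( \lambda ) \), then \( \lambda \to ( \omega )^{ < \omega }_2 \) holds in \( \Ll \).
\end{theorem}

\subsection{Graphs without infinite chains}
If \( V \) has no infinite chain, then its finite chains form a countable well-founded tree. Let \( \rk ( V ) < \omega_1 \) be the rank of the empty sequence in this tree.

\begin{lemma}\label{lem:decomposition}
Let \( V \) be a graph on \( A \subseteq \omega \) with no infinite chain. There is a partition \( \seqof{ A_k }{ k \in \omega } \) of \( A \) into possibly empty sets such that
\begin{enumerate}[label={\upshape (\alph*)}]
\item each \( V \res A_k \) either has no edges or has rank less than \( \rk ( V ) \), and
\item \( V ( a ) \subseteq \bigcup_{ l < a + 2 } A_l \) for every \( a \in A \).
\end{enumerate}
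\end{lemma}

\begin{proof}
Put \( V ( k ) = \emptyset \) for \( k \notin A \). Let \( A_0 \) be the set of agents seen by nobody, and let
\[
A_{ k + 1 } = V ( k ) \setminus \bigcup_{ j < k } V ( j ) .
\]
Clause (b) is immediate, and \( V \res A_0 \) has no edges. If \( A_{ k + 1 } \neq \emptyset \), then \( k \in A \), and putting \( k \) in front of a chain of \( V \res A_{ k + 1 } \) gives a chain of \( V \). Hence \( \rk ( V \res A_{ k + 1 } ) \) is at most the rank of the node \( \langle k \rangle \), which is less than \( \rk ( V ) \).
\end{proof}

We define graphs \( S_\alpha \) and \( W_\alpha \) by recursion on \( \alpha < \omega_1 \). Let \( S_\alpha \) be the disjoint union of the edgeless graph on \( \omega \) and of the graphs \( W_\beta \) for \( \beta < \alpha \). The agents of \( W_\alpha \) are the triples \( ( k , m , s ) \), where \( k , m \in \omega \) and \( s \) is an agent of \( S_\alpha \), and
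\[
( k , m , s ) \text{ sees } ( l , m' , s' ) \iff ( l \neq k \text{ and } l < m ) \text{ or } ( l = k \text{ and } s' \in S_\alpha ( s ) ) .
\]
This definition is absolute between transitive models of \( \ZFC \). The agents with first coordinate \( k \) form the \emph{\( k \)-th row}. In \( W_0 \) an agent sees finitely many whole rows, and nothing of its own row.

\begin{lemma}\label{lem:universal}
No \( W_\alpha \) contains an infinite chain. Every graph \( V \) with no infinite chain embeds into \( W_{ \rk ( V ) } \).
\end{lemma}

\begin{proof}
An infinite chain of \( W_\alpha \) meets only finitely many rows, since all its terms but the first are seen by the first. So it has an infinite subchain within one row. The third coordinates of this subchain form an infinite chain of \( S_\alpha \), which must lie in some \( W_\beta \) with \( \beta < \alpha \). The first assertion follows by induction.

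The second is proved by induction on \( \alpha = \rk ( V ) \). We may assume that \( A \subseteq \omega \) and apply Lemma~\ref{lem:decomposition}. By clause (a) and the induction hypothesis there are embeddings \( f_k \) of \( V \res A_k \) into \( S_\alpha \). By clause (b), the map sending \( a \in A_k \) to \( ( k , a + 2 , f_k ( a ) ) \) is an embedding of \( V \) into \( W_\alpha \).
\end{proof}

\section{Predictors without infinite chains}\label{sec:constructions}

We begin with countable thresholds. The finite game played on each block below is the known game on a complete bipartite graph with one very large side~\cite{BHKL08,GG15}. The point is that one direction of visibility can be replaced by a view of the later blocks.

\begin{theorem}\label{th:finite}
For every cardinal \( \nu \) with \( 2 \leq \nu \leq \aleph_0 \) there is a bipartite one-way graph with threshold \( \nu \).
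\end{theorem}

\begin{proof}
The edgeless graph has threshold \( 2 \). Fix a finite \( k \geq 2 \); we construct a graph \( V_k \) with threshold \( k + 1 \).

Let \( \Phi \) be the set of all functions from \( k^{ k - 1 } \), the set of \( ( k - 1 ) \)-tuples from \( k \), to \( k \). For \( m \in \omega \) take pairwise disjoint sets of agents
\[
P_m = \setof{ p_{ m , \varphi } }{ \varphi \in \Phi } \quad \text{and} \quad Q_m = \setof{ q_{ m , i } }{ i < k - 1 } .
\]
The agents of \( P_m \) see \( Q_m \), and those of \( Q_m \) see \( \bigcup_{ n > m } P_n \). Listing the agents in the order \( P_0 , Q_0 , P_1 , Q_1 , \dots \) we obtain a bipartite one-way graph \( V_k \).

Suppose there are \( k \) colors. For \( y \in k^\Phi \) let
\[
T ( y ) = \setof{ s \in k^{ k - 1 } }{ \varphi ( s ) \neq y ( \varphi ) \text{ for all } \varphi \in \Phi } .
\]
This set has at most \( k - 1 \) elements: otherwise some \( \varphi \) would map it onto \( k \), and so would take the value \( y ( \varphi ) \) on it. Fix tuples \( s^y_0 , \dots , s^y_{ k - 2 } \) that include all the elements of \( T ( y ) \), and fix representatives for the sequences of elements of \( k^\Phi \) modulo finite differences.

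Given a coloring, let \( y_m \in k^\Phi \) and \( t_m \in k^{ k - 1 } \) be its restrictions to \( P_m \) and \( Q_m \). Every agent of every \( Q_m \) knows the representative \( \seqof{ z_n }{ n \in \omega } \) of \( \seqof{ y_n }{ n \in \omega } \). Let \( p_{ m , \varphi } \) guess \( \varphi ( t_m ) \), and let \( q_{ m , i } \) guess \( s^{ z_m }_i ( i ) \). Take \( m \) with \( z_m = y_m \). If all agents of \( P_m \) are wrong, then \( t_m \in T ( y_m ) \). So \( t_m = s^{ z_m }_i \) for some \( i \), and \( q_{ m , i } \) is right.

Now consider any predictor for \( k + 1 \) colors. Give each agent of \( P_m \) a color different from its guesses on the \( k \) constant colorings of \( Q_m \) with value less than \( k \). Once this is done for all \( m \), the guesses of the \( k - 1 \) agents of each \( Q_m \) are determined. Color \( Q_m \) constantly with a value less than \( k \) that none of them guesses. Then everybody is wrong, and therefore \( \tau ( V_k ) = k + 1 \).

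Finally, split \( \omega \) into infinitely many infinite sets and place the graphs \( V_k \) on them, preserving the order. The resulting bipartite one-way graph has a minimal predictor for every finite number of colors. With \( \aleph_0 \) colors any predictor can be defeated on each \( V_k \) separately, so the threshold is \( \aleph_0 \).
\end{proof}

In particular, \( ( \star_\nu ) \) is false for every finite \( \nu \).

For infinite sets of colors we trade countably many guesses for countably many agents. Given a graph \( V \) on a nonempty set \( A \), fix a partition \( \seqof{ N_a }{ a \in A } \) of \( \omega \) into infinite sets. Let \( V^* \) be the one-way graph in which \( n \in N_a \) sees \( m \in N_b \) if and only if \( m > n \) and \( b \in V ( a ) \).

\begin{lemma}\label{lem:blowup}
Let \( \nu \) be an infinite cardinal.
\begin{enumerate}[label={\upshape (\alph*)}]
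\item\label{lem:blowup-1} If \( V \) has no infinite chain, then neither does \( V^* \).
\item\label{lem:blowup-2} If \( V \) has a minimal \( \sigma \)-predictor for \( \nu^{ \aleph_0 } \) colors, then \( V^* \) has a minimal predictor for \( \nu \) colors.
\item\label{lem:blowup-3} If \( V^* \) has a minimal \( \sigma \)-predictor for \( \nu \) colors, then so does \( V \).
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:blowup-1}. The map sending \( n \in N_a \) to \( a \) takes chains to chains.

\smallskip

\ref{lem:blowup-2}. Let \( \seqof{ G_a }{ a \in A } \) be a minimal \( \sigma \)-predictor for the set of colors \( K = \nu^{ \omega \times \omega } \), and enumerate each \( G_a ( t ) \) as \( \setof{ g_{ a , i } ( t ) }{ i \in \omega } \). Fix representatives for \( K \) modulo finite differences, and list \( N_a \) without repetitions as \( \setof{ n_{ a , i , j } }{ i , j \in \omega } \).

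Given \( x \in \nu^\omega \), let \( z ( a ) \in K \) be the representative of \( ( i , j ) \mapsto x ( n_{ a , i , j } ) \). An agent of \( N_a \) sees all but finitely many agents of \( N_b \) for each \( b \in V ( a ) \), so it knows \( z \res V ( a ) \). Let \( n_{ a , i , j } \) guess the value of \( g_{ a , i } ( z \res V ( a ) ) \) at \( ( i , j ) \). By minimality there are \( a \) and \( i \) with \( z ( a ) = g_{ a , i } ( z \res V ( a ) ) \). Then \( n_{ a , i , j } \) is right for all but finitely many \( j \).

\smallskip

\ref{lem:blowup-3}. Given \( x \in \nu^A \), color each \( N_b \) constantly with \( x ( b ) \). The agent \( a \) can compute the guesses of all the agents of \( N_a \), and takes their union as its own set of guesses.
\end{proof}

\begin{corollary}\label{cor:alephs}
Let \( 2 \leq r < \omega \). Then \( \tau ( C_r^* ) \leq \aleph_r \), with equality if \( 2^{ \aleph_0 } < \aleph_r \).
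\end{corollary}

\begin{proof}
The inequality follows from Theorem~\ref{th:KS} and Lemma~\ref{lem:blowup}\ref{lem:blowup-3}. If \( 2^{ \aleph_0 } < \aleph_r \), then \( \aleph_{ r - 1 }^{ \aleph_0 } = \aleph_{ r - 1 } \) by Hausdorff's formula. So \( C_r^* \) has a minimal predictor for \( \aleph_{ r - 1 } \) colors, by Theorem~\ref{th:KS} and Lemma~\ref{lem:blowup}\ref{lem:blowup-2}.
\end{proof}

With the partition into even and odd numbers \( C_2^* \) is the parity relation, for which the upper bound is from~\cite{HT10}. To get past all the \( \aleph_r \) we use \( W_0 \), whose game is a form of the free subset problem (cf.~\cite{LW24}).

\begin{proposition}\label{prop:free}
Let \( \lambda \) be an infinite cardinal.
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{prop:free-1} If \( \Fr ( \lambda^{ \aleph_0 } ) \) fails, then \( W_0 \) has a minimal \( \sigma \)-predictor for \( \lambda \) colors.
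\item\label{prop:free-2} If \( \Fr ( \lambda ) \) holds, then \( W_0 \) has no minimal \( \sigma \)-predictor for \( \lambda \) colors.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{prop:free-1}. Fix an algebra on \( \lambda^{ \omega \times \omega } \) with no infinite free subset. Given a coloring, let \( y_k \in \lambda^{ \omega \times \omega } \) be its restriction to the \( k \)-th row. The agent \( ( k , m , s ) \) knows the countable subalgebra \( H_{ k , m } \) generated by \( \setof{ y_l }{ l < m , \ l \neq k } \), and guesses the set
\[
\{ 0 \} \cup \setof{ y ( m , s ) }{ y \in H_{ k , m } } .
\]
Either two of the \( y_k \) coincide, or they form an infinite set, which is not free. In both cases \( y_k \in H_{ k , m } \) for some \( k \) and \( m \), and then \( ( k , m , 0 ) \) is right.

\smallskip

\ref{prop:free-2}. Fix a \( \sigma \)-predictor, and consider the colorings with a constant value \( c_k \) on the \( k \)-th row, for each \( k \). The set of guesses of \( ( k , m , s ) \) is then a function of the finite tuple \( \seqof{ c_l }{ l < m , \ l \neq k } \), so it is enumerated by countably many finitary operations on \( \lambda \). The operations arising from all the agents form an algebra. If \( \seqof{ c_k }{ k \in \omega } \) lists distinct elements of a free subset, then no agent is right.
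\end{proof}

\begin{theorem}\label{th:lower}
The one-way graph \( W_0^* \) has no infinite chain. If \( \nu \) is infinite and \( \tau ( W_0^* ) \leq \nu \), then \( \Fr ( \nu^{ \aleph_0 } ) \) holds. In particular, if \( \Ll \) has no \( \omega \)-Erd\H{o}s cardinal, then \( \tau ( W_0^* ) = \infty \) and \( ( \star_\nu ) \) fails for every \( \nu \).
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:universal} and~\ref{lem:blowup}\ref{lem:blowup-1}. Let \( \lambda = \nu^{ \aleph_0 } \), so that \( \lambda^{ \aleph_0 } = \lambda \). If \( \Fr ( \lambda ) \) fails, then \( W_0^* \) has a minimal predictor for \( \nu \) colors, by Proposition~\ref{prop:free}\ref{prop:free-1} and Lemma~\ref{lem:blowup}\ref{lem:blowup-2}. The last assertion follows from Theorem~\ref{th:Devlin}.
\end{proof}

\section{Infinite chains from predictors}\label{sec:main}

Recall that an uncountable regular cardinal \( \kappa \) is \emph{strongly compact} if every \( \kappa \)-complete filter, on any set, extends to a \( \kappa \)-complete ultrafilter. Adding \( \mu \) random reals means forcing with the measure algebra of \( ( 2^\omega )^\mu \). The model in the next theorem is the one Kunen used for the product measure extension axiom (see~\cite{Fle84}).

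\begin{theorem}\label{th:main}
Let \( \kappa \) be strongly compact. After adding at least \( \kappa \) random reals, the following are equivalent for every countable visibility graph \( V \):
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{th:main-1} \( V \) contains an infinite chain.
\item\label{th:main-2} \( V \) has a minimal predictor for every nonempty set of colors.
\item\label{th:main-3} \( V \) has a minimal predictor for \( \aleph_0 \) colors.
\end{enumerate}
\end{theorem}

The proof has two steps. We first establish \( ( \star_\kappa ) \) in the ground model, and then use the random reals to bring the number of colors down to \( \aleph_0 \).

The first step is an induction along Lemma~\ref{lem:decomposition}. As the pieces \( A_k \) see one another, it is not enough to defeat each predictor on each piece separately. We need one object that defeats them all.

\begin{definition}
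Let \( V \) be a graph on \( A \). An ultrafilter \( U \) on \( \kappa^A \) is \emph{evasive for \( V \)} if it is \( \kappa \)-complete and, for every \( a \in A \) and every \( g \colon \kappa^{ V ( a ) } \to \kappa \),
\[
\setof{ x \in \kappa^A }{ x ( a ) \neq g ( x \res V ( a ) ) } \in U .
\]
\end{definition}

\begin{lemma}\label{lem:gluing}
Let \( \kappa \) be strongly compact, let \( V \) be a graph on \( A \), and let \( \seqof{ A_k }{ k \in \omega } \) be a partition of \( A \) into possibly empty sets. Suppose that each \( V ( a ) \) meets only finitely many \( A_k \), and that each \( V \res A_k \) has an evasive ultrafilter \( U_k \). Then \( V \) has an evasive ultrafilter.
\end{lemma}

\begin{proof}
Let \( X_k = \kappa^{ A_k } \), and identify \( x \in \kappa^A \) with the sequence of its restrictions \( x_k \in X_k \). For \( k \leq n \) let \( D_{ k , n } \) be the Fubini product of \( U_k , \dots , U_{ n - 1 } \): a set \( B \subseteq X_k \times \dots \times X_{ n - 1 } \) belongs to \( D_{ k , n } \) if and only if
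\[
\forall^{ U_k } x_k \, \forall^{ U_{ k + 1 } } x_{ k + 1 } \dots \forall^{ U_{ n - 1 } } x_{ n - 1 } \ ( x_k , \dots , x_{ n - 1 } ) \in B ,
\]
where \( \forall^U \) means ``for all members of some set in \( U \)''. In particular, \( D_{ n , n } \) is the ultrafilter on the singleton of the empty sequence. Each \( D_{ k , n } \) is a \( \kappa \)-complete ultrafilter.

For a sequence \( \vec{B} = \seqof{ B_n }{ n \in \omega } \) with \( B_n \in D_{ 0 , n } \), let
\[
[ \vec{B} ] = \setof{ x \in \kappa^A }{ ( x_0 , \dots , x_{ n - 1 } ) \in B_n \text{ for all } n } .
\]
We claim that \( [ \vec{B} ] \neq \emptyset \). Choose \( x_0 , x_1 , \dots \) recursively so that, for every \( k \),
\begin{equation}\label{eq:sections}
\forall n \geq k \ \bigl ( \setof{ z }{ ( x_0 , \dots , x_{ k - 1 } )^\frown z \in B_n } \in D_{ k , n } \bigr ) .
\end{equation}
This is true for \( k = 0 \). If it is true for \( k \), then for each \( n > k \) the choices of \( x_k \) that satisfy the \( n \)-th requirement for \( k + 1 \) form a set in \( U_k \). By countable completeness one choice satisfies them all. Taking \( n = k \) in~\eqref{eq:sections}, we see that the resulting \( x \) lies in \( [ \vec{B} ] \).

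An intersection of fewer than \( \kappa \) sets of the form \( [ \vec{B} ] \) is again of this form. So these sets generate a \( \kappa \)-complete filter, which extends to a \( \kappa \)-complete ultrafilter \( U \) on \( \kappa^A \).

To see that \( U \) is evasive, fix \( a \in A_k \) and \( g \colon \kappa^{ V ( a ) } \to \kappa \). Take \( n > k \) with \( V ( a ) \subseteq \bigcup_{ l < n } A_l \). The inequality \( x ( a ) \neq g ( x \res V ( a ) ) \) involves only \( x_0 , \dots , x_{ n - 1 } \), and it suffices to show that it holds on a set in \( D_{ 0 , n } \).

Fix arbitrary \( x_0 , \dots , x_{ k - 1 } \). Then \( g ( x \res V ( a ) ) \) can be written as \( g' ( t , z ) \), where
\[
t = x_k \res ( V ( a ) \cap A_k ) \quad \text{and} \quad z = ( x_{ k + 1 } , \dots , x_{ n - 1 } ) .
\]
For each \( t \) there is at most one \( c < \kappa \) such that \( \setof{ z }{ g' ( t , z ) = c } \in D_{ k + 1 , n } \). Let \( h ( t ) \) be this color if it exists, and \( 0 \) otherwise. Since \( U_k \) is evasive for \( V \res A_k \), for \( U_k \)-almost every \( x_k \) we have \( x_k ( a ) \neq h ( t ) \). For each such \( x_k \), as \( D_{ k + 1 , n } \) is an ultrafilter,
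\[
\setof{ z }{ g' ( t , z ) \neq x_k ( a ) } \in D_{ k + 1 , n } .
\]
Since \( x_0 , \dots , x_{ k - 1 } \) were arbitrary, the inequality holds on a set in \( D_{ 0 , n } \).
\end{proof}

\begin{theorem}\label{th:compact}
If \( \kappa \) is strongly compact, then \( ( \star_\kappa ) \) holds.
\end{theorem}

\begin{proof}
There is a nonprincipal \( \kappa \)-complete ultrafilter on \( \kappa \). Its image under the map sending \( c \) to the constant coloring with value \( c \) is evasive for any edgeless graph. By Lemmas~\ref{lem:decomposition} and~\ref{lem:gluing} and induction on the rank, every graph with no infinite chain has an evasive ultrafilter \( U \). Given a predictor for \( \kappa \) colors, each agent is wrong on a set in \( U \). As there are countably many agents, some coloring makes them all wrong.
\end{proof}

We come to the second step. The idea is that a coloring of the ground model tells each agent from which random real its hat is to be drawn.

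\begin{proposition}\label{prop:random}
Let \( \lambda \leq \mu \) be infinite cardinals, and let \( W \) be a graph on \( \omega \) with no minimal \( \sigma \)-predictor for \( \lambda \) colors. After adding \( \mu \) random reals, \( W \) has no minimal predictor for \( \aleph_0 \) colors.
\end{proposition}

\begin{proof}
Let \( \mathbb{B} \) be the measure algebra of \( ( 2^\omega )^\mu \), with measure \( \mathbf{m} \), and let \( \dot{r}_\xi \) name the \( \xi \)-th random real. Say that \( S \subseteq \mu \) \emph{supports} \( b \in \mathbb{B} \) if \( b \) is represented by a measurable set depending only on the coordinates in \( S \). Every element of \( \mathbb{B} \) has a countable support.

Suppose that \( p \in \mathbb{B} \) is nonzero and forces that \( \seqof{ \dot{g}_n }{ n \in \omega } \) is a predictor for \( W \) with set of colors \( \omega \). We find a stronger condition forcing that this predictor is not minimal.

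For each partial function \( t \) from \( \omega \) to \( \lambda \) in the ground model, let \( \dot{x}_t \) name the function with the same domain whose value at \( n \) is the number written in binary by the first \( n + 2 \) digits of \( \dot{r}_{ t ( n ) } \). For \( n , c \in \omega \) and \( t \in \lambda^{ W ( n ) } \) let
\[
b_{ n , t , c } = p \wedge \bv{ \dot{g}_n ( \dot{x}_t ) = c } .
\]
For fixed \( n \) and \( t \) these elements are pairwise disjoint, with supremum \( p \). Choose a countable set \( S_n ( t ) \subseteq \mu \) that contains \( 0 \) and supports all of them.

The functions \( t \mapsto S_n ( t ) \cap \lambda \) form a \( \sigma \)-predictor for \( W \) in the ground model. It is not minimal, so there is \( e \in \lambda^\omega \) such that
\[
e ( n ) \notin S_n ( e \res W ( n ) ) \quad \text{for every } n .
\]
Fix \( n \) and let \( t = e \res W ( n ) \). It is forced that \( \dot{x}_e \res W ( n ) = \dot{x}_t \). The event \( \bv{ \dot{x}_e ( n ) = c } \) has measure at most \( 2^{ - n - 2 } \), and it is supported by \( \{ e ( n ) \} \), so it is independent of \( b_{ n , t , c } \). Therefore
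\begin{align*}
\mathbf{m} \bigl ( p \wedge \bv{ \dot{x}_e ( n ) = \dot{g}_n ( \dot{x}_e \res W ( n ) ) } \bigr )
&= \sum_{ c \in \omega } \mathbf{m} ( b_{ n , t , c } ) \, \mathbf{m} \bigl ( \bv{ \dot{x}_e ( n ) = c } \bigr ) \\
&\leq 2^{ - n - 2 } \, \mathbf{m} ( p ) .
\end{align*}
These bounds add up to \( \mathbf{m} ( p ) / 2 \). So some nonzero \( q \leq p \) forces that every agent is wrong on the coloring \( \dot{x}_e \).
\end{proof}

The extension contains new graphs, but the universal graphs \( W_\alpha \) take care of them.

\begin{theorem}\label{th:transfer}
Suppose that \( \nu \) is infinite and \( ( \star_\nu ) \) holds. After adding at least \( \nu^{ \aleph_0 } \) random reals, \( ( \star_{ \aleph_0 } ) \) holds.
\end{theorem}

\begin{proof}
Let \( \lambda = \nu^{ \aleph_0 } \) and \( \alpha < \omega_1 \). The graph \( W_\alpha^* \) has no infinite chain, so it has no minimal predictor for \( \nu \) colors. By Lemma~\ref{lem:blowup}\ref{lem:blowup-2}, \( W_\alpha \) has no minimal \( \sigma \)-predictor for \( \lambda \) colors. Identifying its set of agents with \( \omega \), we get from Proposition~\ref{prop:random} that \( \tau ( W_\alpha ) \leq \aleph_0 \) in the extension.

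Now let \( V \) be a graph of the extension with no infinite chain. The forcing preserves \( \omega_1 \), so \( \alpha = \rk ( V ) \) is countable in the ground model, and \( W_\alpha \) is the same graph in both models. By Lemma~\ref{lem:universal}, applied in the extension, \( \tau ( V ) \leq \tau ( W_\alpha ) \leq \aleph_0 \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\ref{th:main-1}\( \Rightarrow \)\ref{th:main-2} is Lemma~\ref{lem:chain}, and \ref{th:main-2}\( \Rightarrow \)\ref{th:main-3} is trivial.

\smallskip

\ref{th:main-3}\( \Rightarrow \)\ref{th:main-1}. In the ground model \( ( \star_\kappa ) \) holds by Theorem~\ref{th:compact}, and \( \kappa^{ \aleph_0 } = \kappa \) because \( \kappa \) is inaccessible. By Theorem~\ref{th:transfer}, \( ( \star_{ \aleph_0 } ) \) holds in the extension.
\end{proof}

\begin{corollary}\label{cor:independence}
If \( \ZFC \) is consistent with a strongly compact cardinal, then each of the following statements is independent of \( \ZFC \), both for countable graphs and for one-way graphs:
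\begin{enumerate}[label={\upshape (\alph*)}]
\item A graph has a minimal predictor for every nonempty set of colors if and only if it contains an infinite chain.
\item The thresholds of the graphs with at least one agent are exactly \( 2 , 3 , 4 , \dots , \aleph_0 \) and \( \infty \).
\end{enumerate}
\end{corollary}

\begin{proof}
Both hold in the model of Theorem~\ref{th:main}, using Theorem~\ref{th:finite} for (b). Both fail in a model of the axiom of constructibility with no inaccessible cardinals: (a) by Theorem~\ref{th:lower}, and (b) by Corollary~\ref{cor:alephs}.
\end{proof}

For the single graph \( W_0^* \), which can be taken to be recursive, the upper and lower bounds match.

\begin{corollary}\label{cor:equiconsistency}
The following are equiconsistent over \( \ZFC \):
\begin{enumerate}[label={\upshape (\alph*)}]
\item There is an \( \omega \)-Erd\H{o}s cardinal.
\item \( W_0^* \) has no minimal predictor for \( \aleph_0 \) colors.
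\item \( \tau ( W_0^* ) \neq \infty \).
\end{enumerate}
\end{corollary}

\begin{proof}
If \( \lambda \to ( \omega )^{ < \omega }_2 \), then \( W_0^* \) has no minimal \( \sigma \)-predictor for \( \lambda \) colors, by Theorem~\ref{th:Devlin}, Proposition~\ref{prop:free}\ref{prop:free-2} and Lemma~\ref{lem:blowup}\ref{lem:blowup-3}. So (b) holds after adding \( \lambda \) random reals, by Proposition~\ref{prop:random}. Clearly (b) implies (c), and by Theorem~\ref{th:lower}, (c) implies that (a) holds in \( \Ll \).
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Consistency strength}
By Theorem~\ref{th:transfer}, \( ( \star_{ \aleph_0 } ) \) is equiconsistent with the existence of some \( \nu \) satisfying \( ( \star_\nu ) \). Its strength lies between an \( \omega \)-Erd\H{o}s cardinal and a strongly compact one. The free set argument for \( W_0 \) does not apply to \( W_1 \), whose rows cannot be colored by constants.

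\begin{question}
What is the consistency strength of \( ( \star_{ \aleph_0 } ) \)? Does \( \tau ( W_1^* ) \neq \infty \) imply that \( 0^\sharp \) exists?
\end{question}

\subsection{The threshold \texorpdfstring{\( \aleph_1 \)}{aleph 1}}
Under \( \CH \), Theorem~\ref{th:finite} and Corollary~\ref{cor:alephs} realize every cardinal \( \nu \) with \( 2 \leq \nu < \aleph_\omega \) as a threshold, with one exception.

\begin{question}
Is it consistent that some one-way graph has threshold \( \aleph_1 \)?
\end{question}

\subsection{Uncountably many agents}
The proof of Lemma~\ref{lem:decomposition} lists the agents in order type at most \( \omega \). With a longer list an agent may see infinitely many pieces, and Lemma~\ref{lem:gluing} no longer applies.

\begin{question}
Does \( \ZFC \) prove that some uncountable visibility graph with no infinite chain has a minimal predictor for every nonempty set of colors?
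\end{question}

\end{document}
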